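\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathrm{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Connectivity of directed cores]{Strong connectivity of $(k_1,k_2)$-directed cores: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pittel proved that a uniformly random digraph with $N$ vertices, $M=O(N)$ edges, in-degrees at least $k_1$ and out-degrees at least $k_2$ is $k$-strongly connected with probability $1-O(N^{-(k-1)})$, provided that $k:=\min\{k_1,k_2\}\ge2$ and $M/N\ge\max\{k_1,k_2\}+\varepsilon$. We give a short, elementary proof, based on comparing two rows of the adjacency matrix. It needs no enumeration and no information about the degree sequence. It also allows $\varepsilon=0$, and it improves the error bound for ordinary strong connectivity from $O(N^{-2(k-1)})$ to $O(N^{-(k^2-1)})$.
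\end{abstract}

\maketitle

\section{Results and related work}

Fix integers $k_1,k_2\ge2$ and put $k=\min\{k_1,k_2\}$. By a \emph{dicore} we mean a simple digraph (no loops and no repeated edges, opposite edges being allowed) in which all in-degrees are at least $k_1$ and all out-degrees are at least $k_2$. A digraph on more than $\ell$ vertices is \emph{$\ell$-strongly connected} if it is strongly connected after the removal of any set of fewer than $\ell$ vertices.

\begin{Theorem}\label{main}
Let $C$ be a constant, let $\max\{k_1,k_2\}N\le M\le CN$, and let $D$ be uniformly distributed on the dicores with vertex set $[N]$ and $M$ edges. For each $\ell\in[k]$, as $N\to\infty$,
\[
\pr(D\text{ is not $\ell$-strongly connected})=O\bigl(N^{1-k(k+1-\ell)}\bigr),
\]
where the implied constant depends only on $k_1,k_2,C$. In particular, $D$ is strongly connected with probability $1-O(N^{-(k^2-1)})$, and it is $k$-strongly connected with probability $1-O(N^{-(k-1)})$.
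\end{Theorem}

Since $k^2-1\ge2(k-1)$, this contains the main theorem of Pittel \cite[Theorem 1.1]{Pit}, which assumes $M\ge(\max\{k_1,k_2\}+\varepsilon)N$ and has the error terms $O(N^{-2(k-1)})$ and $O(N^{-(k-1)})$ respectively.

The theorem reduces the asymptotic count of $k$-strongly connected dicores to the count of all dicores. For the latter see P\'erez-Gim\'enez and Wormald \cite{PerWor}, and Pittel \cite{Pit1,Pit}. The papers \cite{PerWor,Pit1} also count sparse strongly connected digraphs, and Cooper and Frieze \cite{CooFri} studied strong connectivity when the degree sequence is prescribed.

The question arose from the $(k_1,k_2)$-core of the random digraph $D(n,m)$, that is, the largest dicore it contains. Pittel and Poole \cite{PitPoo} found a threshold $c^*=c^*(k_1,k_2)$ with the following property. For each $c>c^*$ there is $\beta>0$ such that the core of $D(n,\lfloor cn\rfloor)$ has at least $\beta n$ vertices with probability $1-O(n^{-K})$, for every $K$. Poole conjectured that this core is $k$-strongly connected with high probability, in analogy with \L uczak's theorem \cite{Luc} on undirected cores. Pittel confirmed the conjecture in the following form.

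\begin{Corollary}[\cite{Pit}]
For $c>c^*$, with probability $1-O(n^{-(k-1)})$ the core of $D(n,\lfloor cn\rfloor)$ has at least $\beta n$ vertices and is $k$-strongly connected.
\end{Corollary}

Indeed, the core is found by repeatedly deleting a vertex whose in-degree or out-degree is too small. If the core is replaced by another dicore with the same vertices and equally many edges, the same deletions remain legal. So the core is uniform given its vertex set and its number of edges, and Theorem \ref{main} applies with $C=c/\beta$.

We know of no earlier proof of Pittel's theorem besides his own. It takes place in a sequence model of random multi-digraphs, which is also the tool in recent work of Cooper and Frieze \cite{CooFri2} on Hamilton cycles in dicores. Pittel counts the sequences with a given separation by generating functions, bounds the coefficients by Cauchy integrals, and optimizes a Chernoff-type bound in several regimes. To return to simple digraphs, one also needs to know that the multi-digraph is simple with probability bounded away from zero.

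We keep the outer step of that proof, a union bound over separations. This step is standard; compare Fenner and Frieze \cite{FenFri}. Everything else is replaced by one inequality for random $0$--$1$ matrices: \emph{forbidding more cells in a row makes its remaining cells likelier than their counterparts in a less restricted row}. This inequality shows both that a zero diagonal is not rare and that a large zero block is. To prove it we redistribute the ones between two rows. That move is borrowed from algorithms for sampling matrices with fixed margins, see Verhelst \cite{Ver} and the ``Curveball'' algorithm of Strona et al.\ \cite{Str}; here we let it change the two row sums. No cited result is used in Section 2.

\section{Proof of Theorem \ref{main}}

Assume throughout that $N$ is large. Let $\Omega$ be the set of $N\times N$ matrices with $M$ ones and all other entries zero, in which every column sum is at least $k_1$ and every row sum is at least $k_2$. This set is nonempty: add ones to a circulant matrix with $\max\{k_1,k_2\}$ ones per row. Let $X$ be uniform on $\Omega$, and read $X_{ij}=1$ as an edge $i\to j$. Then $D$ is distributed as $X$ conditioned on having zero diagonal.

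For a set of cells $F\subseteq[N]^2$, let $Z(F)$ be the event that $X$ vanishes on $F$. When $\pr(Z(F))>0$, put
\[
p_F(i,j)=\pr\bigl(X_{ij}=1\mid Z(F)\bigr).
\]
We will forbid cells one at a time, using
\begin{equation}\label{chain}
\pr\bigl(Z(F\cup\{(i,j)\})\bigr)=\bigl(1-p_F(i,j)\bigr)\,\pr(Z(F)).
\end{equation}

\begin{Lemma}\label{compare}
Suppose that $\pr(Z(F))>0$ and $(i,j)\notin F$.
\begin{enumerate}
\item[(a)] If $r$ is a row such that $(r,s)\in F$ implies $(i,s)\in F$ for all $s$, then $p_F(r,j)\le p_F(i,j)$.
\item[(b)] If $s$ is a column such that $(r,s)\in F$ implies $(r,j)\in F$ for all $r$, then $p_F(i,s)\le p_F(i,j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (a), assuming $r\ne i$; part (b) is its transpose. Let
\[
J=\{s:\ (i,s)\notin F,\ X_{is}\ne X_{rs}\}.
\]
Condition on $Z(F)$, on $J$, and on all entries outside $\{i,r\}\times J$. It suffices to show that $X_{ij}=1$ is now at least as likely as $X_{rj}=1$. If $j\notin J$ then $X_{ij}=X_{rj}$, so suppose that $j\in J$.

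Let $\sigma_i$ and $\sigma_r$ be the sums of rows $i$ and $r$ over the columns outside $J$. In each such column either $X_{is}=0$ or $X_{is}=X_{rs}$, so $\sigma_i\le\sigma_r$. All that remains random is the set $Y=\{s\in J:X_{is}=1\}$. No cell of $\{i,r\}\times J$ lies in $F$, and the choice of $Y$ does not affect the column sums. Hence $Y$ is uniform on the subsets of $J$ that satisfy
\begin{equation}\label{rows}
\sigma_i+|Y|\ge k_2,\qquad \sigma_r+|J\setminus Y|\ge k_2.
\end{equation}
If $Y$ satisfies \eqref{rows} and $|Y|<|J|/2$, then $J\setminus Y$ satisfies \eqref{rows} too, because both new row sums are at least $\sigma_i+|Y|$. Pairing these sets with their complements, we see that the mean of $|Y|$ is at least $|J|/2$. By symmetry among the elements of $J$, the event $j\in Y$ has probability at least $1/2$. On this event $X_{ij}=1$ and $X_{rj}=0$, which proves the claim.
\end{proof}

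Our first application disposes of loops.

\begin{Lemma}\label{loops}
The matrix $X$ has zero diagonal with probability at least $\bigl(1-\frac{M}{N(N-1)}\bigr)^N$. For $M\le CN$ this is at least $e^{-C}-o(1)$.
\end{Lemma}

\begin{proof}
Forbid the diagonal cells in order. When we come to $(v,v)$, the set $F=\{(u,u):u<v\}$ has no cell in row $v$ or in column $v$. So for all $i\ne j$ the two parts of Lemma \ref{compare} give
\[
p_F(v,v)\le p_F(i,v)\le p_F(i,j).
\]
Summing over all $i\ne j$ yields $N(N-1)\,p_F(v,v)\le M$. Now apply \eqref{chain}.
\end{proof}

The second application bounds the probability of a zero block.

\begin{Lemma}\label{block}
Let $A,B\subseteq[N]$ have sizes $a$ and $b$, in either order, where $1\le a\le b$. Then
\[
\pr\bigl(Z(B\times A)\bigr)\le\Bigl(\frac{N+1-b}{N}\Bigr)^{ka}\exp\Bigl(-\frac{k(a^3-a)}{6N^2}\Bigr).
\]
\end{Lemma}

\begin{proof}
We may assume that the probability is positive. Since $\Omega$ is invariant under permutations of the rows and, separately, of the columns, we may also assume that the block occupies the top left corner. Forbid its cells row by row, from left to right, and let $F$ be the set of cells that precede $(i,j)$.

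On $Z(F)$, column $j$ has at least $k$ ones, all in rows $r\ge i$. The rows $r>i$ contain no cell of $F$, so Lemma \ref{compare}(a) gives
\[
k\le\sum_{r\ge i}p_F(r,j)\le(N+1-i)\,p_F(i,j).
\]
Likewise row $i$ has at least $k$ ones, all in columns $s\ge j$. If $s>j$ and $(r,s)\in F$, then $r<i$ and hence $(r,j)\in F$. So Lemma \ref{compare}(b) gives
\[
k\le\sum_{s\ge j}p_F(i,s)\le(N+1-j)\,p_F(i,j).
\]
Thus $p_F(i,j)\ge k\,x_{\max\{i,j\}}$, where $x_i:=1/(N+1-i)$. By \eqref{chain}, the block vanishes with probability at most $e^{-kS}$, where, for either orientation of the block,
\[
S=\sum_{i=1}^b\sum_{j=1}^a x_{\max\{i,j\}}
=a\sum_{i=1}^b x_i+\sum_{1\le i<j\le a}(x_j-x_i).
\]
The harmonic sum $\sum_{i\le b}x_i$ is at least $\log\frac{N}{N+1-b}$. For $i<j$ we have $x_j-x_i=(j-i)x_ix_j\ge(j-i)/N^2$, so the last sum is at least $(a^3-a)/(6N^2)$.
\end{proof}

It remains to take the union bound. Fix $t\in\{0,\dots,k-1\}$, and let $E_t$ be the event that the removal of some $t$ vertices from $D$ leaves a digraph that is not strongly connected. On $E_t$ there is a partition $[N]=A\uplus B\uplus T$, with $|T|=t$ and $A,B$ nonempty, such that no edge goes from $B$ to $A$.

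A vertex of $A$ has at least $k$ in-neighbors among the other vertices of $A\cup T$, and a vertex of $B$ has at least $k$ out-neighbors among the other vertices of $B\cup T$. Hence $a:=\min\{|A|,|B|\}$ satisfies
\[
a_0:=k+1-t\le a\le N/2.
\]
For a given $a$ there are at most $2N^t\binom Na$ partitions. The larger of $A,B$ has size $b=N-t-a$, so
\[
(N+1-b)^{ka}\le(a+k)^{ka}\le e^{k^2}a^{ka}.
\]
By Lemma \ref{loops}, conditioning on a zero diagonal increases probabilities by at most a constant factor. Lemma \ref{block} therefore gives
\begin{equation}\label{union}
\pr(E_t)=O(N^t)\sum_{a_0\le a\le N/2}w_a,\qquad
w_a:=\binom Na\Bigl(\frac aN\Bigr)^{ka}e^{-k(a^3-a)/(6N^2)}.
\end{equation}

For $a_0\le a\le N/4$, the inequality $\binom Na\le(eN/a)^a$ and $k\ge2$ yield
\[
w_a\le\Bigl(\frac{ea}{N}\Bigr)^{(k-1)a}\le\Bigl(\frac{ea}{N}\Bigr)^{(k-1)a_0}\Bigl(\frac e4\Bigr)^{a-a_0}.
\]
As $e/4<1$, these terms add up to $O(N^{-(k-1)a_0})$.

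For $N/4<a\le N/2$, put $\rho=a/N$. The convex function $\rho\log\rho$ equals $-\frac12\log2$ at both $\rho=1/4$ and $\rho=1/2$, so $\rho^{\rho}\le2^{-1/2}$. Consequently
\[
\binom Na\rho^{ka}\le2^N\rho^{2\rho N}\le1,
\]
and the remaining factor of $w_a$ is exponentially small in $N$, uniformly in this range.

Substituting the two estimates into \eqref{union}, we obtain
\[
\pr(E_t)=O\bigl(N^{t-(k-1)(k+1-t)}\bigr)=O\bigl(N^{1-k(k-t)}\bigr).
\]
Summing over $t=0,\dots,\ell-1$ proves Theorem \ref{main}. \qed

\end{document}
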